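\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\medskip\par\noindent}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\title{Three-edge-colouring cubic graphs without many\\ disjoint Petersen minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\em resistance} of a cubic graph is the least number of edges whose deletion makes it three-edge-colourable. Tutte conjectured in 1966 that every bridgeless cubic graph of positive resistance has a Petersen minor, and the proof of this was completed in 2026. Here we show that large resistance forces many Petersen minors: for every $k$, every three-connected cubic graph of sufficiently large resistance contains $k$ vertex-disjoint subdivisions of the Petersen graph. This holds although Petersen minors do not have the Erd\H{o}s--P\'osa property. For bridgeless cubic graphs there is exactly one further obstruction, a necklace of Petersen graphs, and so we determine all minor-closed classes in which resistance is bounded.
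\end{abstract}

\section{Introduction}

Graphs here are finite, and may have loops and parallel edges. We write {\em colourable} for three-edge-colourable, and $P$ for the Petersen graph. The four-colour theorem (4CT)~\cite{AH,RSST} says that bridgeless planar cubic graphs are colourable. Tutte~\cite{Tutte} conjectured the following extension, which is now a theorem.

\begin{thm}\label{tutte}
Every bridgeless cubic graph with no Petersen minor is colourable.
\end{thm}
Robertson, Seymour and Thomas~\cite{RST1,RST2} reduced \ref{tutte} to the cases of doublecross graphs and apex graphs. Edwards, Sanders, Seymour and Thomas~\cite{ESST} settled the first. The second was announced by Sanders and Thomas, and a proof was given in 2026 by Inoue, Kawarabayashi, Matsuo, Miyashita, Mohar and Sonobe~\cite{apex}.

So the Petersen graph is present whenever colouring fails. Does it also account for how badly colouring fails? For a graph $G$ of maximum degree at most three, the {\em resistance} $r(G)$ is the least number of edges whose deletion leaves a colourable graph (see~\cite{FMS} for a survey). A {\em Petersen subgraph} is a subgraph that is a subdivision of $P$, and $\nu(G)$ is the maximum number of vertex-disjoint Petersen subgraphs of $G$. Since $P$ is cubic, $\nu$ does not increase on taking minors. Thus \ref{tutte} says that $\nu(G)=0$ implies $r(G)=0$. Our main result is:

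\begin{thm}\label{main}
For every integer $k\ge1$ there exists $f(k)$ such that every three-connected cubic graph either has $k$ vertex-disjoint Petersen subgraphs, or can be made colourable by deleting at most $f(k)$ edges.
\end{thm}

Three-connectivity is needed. Take $k$ disjoint copies of $P$, delete an edge $u_iv_i$ from the $i$th, and add the edges $v_iu_{i+1}$, reading subscripts modulo $k$. We call this the {\em necklace} $N_k$. Since $P$ minus an edge is not colourable, $r(N_k)\ge k$. But every Petersen subgraph goes all the way round the necklace, and so $\nu(N_k)=1$. We show that this is the only new phenomenon.

\begin{thm}\label{necklace}
For every $k\ge1$, every bridgeless cubic graph of sufficiently large resistance contains either $k$ vertex-disjoint Petersen subgraphs or a subdivision of $N_k$.
\end{thm}

Write $kP$ for the disjoint union of $k$ copies of $P$. By \ref{tutte}, the bridgeless cubic graphs in a minor-closed class all have resistance zero if and only if the class omits $P$. From \ref{necklace} we obtain the counterpart for bounded resistance.

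\begin{thm}\label{classes}
The bridgeless cubic graphs in a minor-closed class have bounded resistance if and only if, for some $k$, the class contains neither $kP$ nor $N_k$.
\end{thm}

The proof needs no new computation. Besides \ref{tutte}, it uses two computer-assisted theorems, stated below as \ref{linear} and \ref{projective}, and a structure theorem of Thilikos and Wiederrecht, stated as \ref{vortex}.

\section{Packing and covering}

The obvious way to prove \ref{main} would be to delete a few edges meeting every Petersen subgraph, and then apply \ref{tutte}. That cannot be done, because non-planar minors do not have the Erd\H{o}s--P\'osa property~\cite{GM5,PPTW}. For instance, a cubic graph drawn in the projective plane with large representativity has $\nu=1$, and yet no small set meets all its Petersen subgraphs.

The closest result we know is a theorem of Liu~\cite{Liu}. It gives either a bounded set of vertices meeting all Petersen subgraphs, or $k$ Petersen subgraphs such that no vertex is in more than two. With \ref{tutte} and \ref{clean} below, this yields a half-integral version of \ref{main}. But it says nothing about graphs drawn in a surface with large representativity, and these are the main difficulty. For the projective plane there is a complete answer~\cite{proj}, obtained by repeating the proof of the 4CT with some six thousand configurations. We need an argument that works for all surfaces at once.

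Let us also observe that $f$ is not linear.

\begin{thm}\label{lower}
There exists $\varepsilon>0$ such that every function $f$ as in \ref{main} satisfies $f(k)\ge\varepsilon k\log k$ for infinitely many $k$.
\end{thm}
\Proof Take a three-connected cubic graph $H$ with $n$ vertices and girth $\gamma=\Omega(\log n)$, and replace each vertex by a copy of $P$ minus a vertex. The result $G$ is three-connected. No copy is colourable, so $r(G)\ge n$. A Petersen subgraph is two-connected and does not fit inside one copy, so it uses at least $\gamma$ edges of $H$. Hence $\nu(G)\le 3n/(2\gamma)$. This proves \ref{lower}.~\bbox

\section{A sketch of the proof}

Suppose that $\nu(G)<k$. By induction on $k$, we may assume that every small cut has a side with no Petersen subgraph, and \ref{tutte} deals with that side. The structure theorem then tells us that most of what remains is drawn in a surface of bounded genus, apart from pieces attached by cuts of size at most three. Only a few of these pieces can obstruct a colouring, since otherwise we could complete many of them to disjoint Petersen subgraphs. So everything depends on graphs of bounded genus.

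Here we use a theorem of Inoue, Kawarabayashi, Miyashita, Mohar, Thomassen and Thorup~\cite{nearlinear}, that reducible configurations occur in linear numbers. It implies that they occur on any surface, provided the representativity is large. We shrink them to points one after another, until the representativity is small and induction on the genus applies. Then we try to restore them in the reverse order. Sometimes this fails, because Kempe chains on a surface need not behave as they do in the plane. When it fails, we leave a hole of bounded perimeter and carry on.

We must bound the number of holes, although there is no bound on the number of steps. The point is that we leave a hole only when {\em no} colouring of the current graph fills it. All later graphs impose more constraints, so no colouring of the final graph fills it either. But if there were many holes, the Kempe chains would behave in the planar way at almost all of them, and random Kempe changes would fill one. (Simultaneous random Kempe changes were used in the plane in~\cite{nearlinear}, to obtain a fast algorithm.)

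Two precautions are needed. First, we colour regions rather than edges, because on a torus one two-coloured cycle might cross many others, one at each hole, and then the Kempe chains would misbehave at every hole. Second, we arrange never to shrink anything to a vertex of degree four. The 4-cycle that replaces such a vertex would itself be reducible, and the process would stall.

\section{Small cuts}

For $X\subseteq V(G)$, let $\delta(X)$ be the set of edges with exactly one end in $X$. We use $\setminus$ for deletion. The edge colours are the nonzero elements of $\Omega=\mathbb{Z}_2\times\mathbb{Z}_2$. Suppose we colour the half-edges of a cubic graph so that the three at each vertex are different. An edge whose halves have different colours is a {\em fault}, and $r(G)$ is the least possible number of faults.

Let $G$ be connected, bridgeless and cubic, and let $|\delta(X)|\in\{2,3\}$. The {\em closure} $G_X$ is obtained by replacing $V(G)\setminus X$ by one vertex incident with the edges of $\delta(X)$, and suppressing this vertex if it has degree two. It is bridgeless and cubic. If it is colourable, then by permuting colours we can colour $X$ to match any colouring of the half-edges outside $X$ that comes from the other closure. So we have:

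\begin{thm}\label{subst}
If $G_X$ is colourable then $r(G)\le r(G_{V(G)\setminus X})$.
\end{thm}

We call $G$ {\em reduced} if there is no $X$ with $|\delta(X)|=2$ such that $G_X$ is colourable.

In a connected bridgeless graph, two edges are {\em in series} if they are equal or form a cut. This is an equivalence relation, and the {\em series number} is the size of its largest class. It does not increase under contraction. Deleting a class of size $s\ge2$ leaves $s$ components, called {\em beads}, which the class joins up cyclically. By \ref{tutte}, every bead of a reduced graph contains a subdivision of $P$ minus an edge, and so is non-planar.

\begin{thm}\label{count}
Let $G$ be connected and bridgeless, with series number at most $\sigma$, and let $F\subseteq E(G)$. Then $G\setminus F$ has at most $1+(1-\frac1{3\sigma})|F|$ components.
\end{thm}
\Proof Contract the edges not in $F$, forming $Q$. Now contract all but one edge of each series class of $Q$, forming $Q'$. The second step contracts a forest, and so preserves $|E|-|V|$. The graph $Q'$ has at least $|F|/\sigma$ edges, and either has one vertex or has minimum degree at least three. Hence $|F|-|V(Q)|+1\ge |E(Q')|/3\ge |F|/(3\sigma)$. This proves \ref{count}.~\bbox

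\begin{thm}\label{clean}
Let $G$ be connected, bridgeless and cubic, with series number at most $\sigma$. Let $F\subseteq E(G)$, and let $N$ be a union of components of $G\setminus F$. Then $N$ has a bridgeless cubic minor $N'$, possibly null or disconnected, with $r(N)\le r(N')+15\sigma|F|$.
\end{thm}
\Proof Let $B$ be the set of bridges of $G\setminus F$. Deleting $F\cup B$ leaves at least $|B|+1$ components, so $|F\cup B|\le3\sigma|F|$ by \ref{count}. Obtain $N'$ from $N\setminus B$ by discarding the components with no vertex of degree three, and suppressing the vertices of degree two. At most $5|F\cup B|$ edges are incident with an end of an edge in $F\cup B$, and the other edges of $N$ are edges of $N'$. This proves \ref{clean}.~\bbox

A subgraph {\em closes} a vertex $v$ if it contains $v$ and all edges incident with $v$, and is connected after $v$ is deleted.

\begin{thm}\label{theta}
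For all $k,\sigma,b$ there exists $m_0$ with the following property. Let $G$ be connected and bridgeless, with maximum degree at most three and series number at most $\sigma$. Let $D\subseteq E(G)$ and $M\subseteq V(G)$, with $|D|\le b$ and $|M|\ge m_0$. Then there are $k$ vertex-disjoint subgraphs, using no edge of $D$, each closing a member of $M$.
\end{thm}
\Proof Let $m=|M|\ge b$. Let $F$ consist of $D$ and the edges incident with $M$, and let $W$ be the set of their ends; so $|W|\le6m$. In each component of $G\setminus F$ take a minimal tree containing its vertices in $W$. Form $H$ from the union of these trees and $F$, by suppressing the vertices of degree two not in $W$. Then $|V(H)|\le12m$. Also, for every $L\subseteq F$, the graphs $H\setminus L$ and $G\setminus L$ have the same number of components. Put $\varepsilon=1/(3\sigma)$ and $\ell=\varepsilon m/(24k)$.

\claim{1}{If $m$ is large, and $Z\subseteq V(H)$ with $|Z|\le3k\ell$, then there exists $v\in M$ such that every edge at $v$ lies in a cycle of $H$ of length at most $\ell$ avoiding $Z$ and $D$.}
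Let $L$ be the set of edges in $F$ that lie in no such cycle. If (1) fails then $|L|\ge m/2$. Let $H'$ be the union of $L$ and a maximal spanning forest of $H\setminus L$. By \ref{count}, $|E(H')|-|V(H')|\ge\varepsilon m/2-1$. Deleting $Z$ and $D$ reduces this difference by at most $2|Z|+b\le\varepsilon m/4+b$. So if $m$ is large, no small set of vertices meets all the remaining cycles. By the Erd\H{o}s--P\'osa theorem~\cite{EP}, at least $288k/\varepsilon$ of them are disjoint. One of these has length at most $\ell$, and it contains an edge of $L$, a contradiction. This proves (1).

\medskip
With $v$ as in (1), the union of at most three such cycles closes $v$, and has at most $3\ell$ vertices. Apply (1) $k$ times, each time letting $Z$ be the set of vertices already used. This proves \ref{theta}.~\bbox

\section{Reducible islands}

Surfaces are compact, connected and without boundary, and drawings have no crossings. {\em Genus} means Euler genus; it is additive over the components of a graph. A drawing is {\em cellular} if its regions are open discs, and {\em clean} if no edge has the same region on both sides. Its {\em representativity} is the least number of times that a non-contractible closed curve meets it. For standard facts about these notions see~\cite{MT}. We use the 4CT also in the form that every bridgeless planar graph has a nowhere-zero $\Omega$-flow.

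A {\em ring colouring} is a map $\psi$ from a finite cyclically ordered set to $\Omega\setminus\{0\}$. For $\alpha\in\Omega\setminus\{0\}$, an {\em $\alpha$-pairing} for $\psi$ is a non-crossing partition of $\{i:\psi(i)\ne\alpha\}$ into pairs. To {\em switch} in this pairing is to add $\alpha$ to $\psi$ on some union of the pairs. A set $\Psi$ of ring colourings is {\em consistent} if for every $\psi\in\Psi$ and every $\alpha$, there is an $\alpha$-pairing for $\psi$ in which every switch gives a member of $\Psi$. A consistent set is closed under permuting colours, and each of its members sums to zero. A set of ring colourings is {\em reducible} if it meets every nonempty consistent set.

An {\em island} of a cubic drawing is a closed disc bounded by a cycle (the term is adapted from~\cite{ESST}). Its {\em legs} are the half-edges that are incident with its vertices but not drawn in it. It is {\em reducible} if the colourings of its legs that extend to colourings of the island form a reducible set. This is D-reducibility in the sense of~\cite{RSST}.

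A ring colouring of four points with sum zero has one of four {\em types}: it is constant, or it takes two colours twice each, in one of three ways. Every nonempty consistent set on four points contains at least two types. It follows that a region of length at most four is a reducible island. As is well known, a single region of greater length is not.

A cycle in a triangulation of the sphere is {\em obstructing} if either it has length at most four and has a vertex on each side, or it has length five and has at least two vertices on each side. In a disc, or in any other surface, we require instead that the cycle bounds a disc, and we count only the vertices inside that disc. We need the following two theorems. The first is the main result of~\cite{nearlinear}, in the form restated in~\cite{lineartime}, and the second is from~\cite{proj}.

\begin{thm}\label{linear}
There exist $\eta>0$ and $c_0$ such that, for large $n$, every simple $n$-vertex triangulation of the sphere has $\eta n$ vertex-disjoint subgraphs, each of which is either an obstructing cycle, or an induced D-reducible configuration with at most $c_0$ vertices, all of degree at most $12$.
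\end{thm}

\begin{thm}\label{projective}
Every cyclically four-edge-connected cubic graph that can be drawn in the projective plane is colourable, except for $P$.
\end{thm}

All we need to know about the configurations in \ref{linear} is that, in the dual, the closed regions corresponding to their vertices make up a reducible island with at most $12c_0$ vertices.

\begin{thm}\label{disc}
There is an integer $K$ with the following property. Let $J$ be a simple triangulation of a disc, with boundary cycle $C$, and with no obstructing cycle. If $|V(J)|>K|V(C)|$, then $J$ contains a configuration as in \ref{linear} that is disjoint from $C$.
\end{thm}
\Proof Add a vertex adjacent to all of $C$, and apply \ref{linear}. If $K$ is large, one of the disjoint subgraphs avoids both $C$ and the new vertex. This proves \ref{disc}.~\bbox

The next lemma adds \ref{projective} to Birkhoff's analysis of rings of size five~\cite{Birkhoff,RSST}.

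\begin{thm}\label{five}
Let $J$ be a simple triangulation of a disc, bounded by an induced cycle $Q$ of length five. Suppose that $J$ has at least two interior vertices, and that every triangle of $J$ bounds a region. Then the dual of $J$ is a reducible island with five legs.
\end{thm}
\Proof Since $Q$ is induced, the graph dual to the interior edges of $J$ is connected and bridgeless, and so forms an island $I$. Number its legs by $\mathbb{Z}_5$ in order. A ring colouring with sum zero uses two colours exactly once, and up to permuting colours it is determined by the pair $ij$ of their positions. So we may regard a consistent set as a graph on $\mathbb{Z}_5$, whose edges are {\em sides} and {\em diagonals}. Let $\Phi$ be the set of pairs that extend to $I$.

\claim{1}{For each $i$, $\Phi$ contains a pair within $\{i,i+1,i+2\}$, and a pair between $\{i,i+1\}$ and $\{i+2,i+3\}$. Also, $\Phi$ contains a side and a diagonal.}
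For the first, attach three consecutive legs to a new vertex and join the other two together. For the second, attach the legs to the corresponding cubic tree with three vertices. For the third, attach them to a pentagon. In each case the graph is bridgeless and planar, and the 4CT gives the claim.

For the fourth, attach leg $i$ to a new vertex $u_i$, and add the edges $u_iu_{i+2}$. This graph has at least twelve vertices and is drawn in the projective plane. Its dual consists of $J$ together with the five chords of $Q$, drawn in a M\"obius band. The dual is simple, and each of its triangles either bounds a region or is non-contractible. So every cut of size at most three isolates a vertex, and \ref{projective} gives a colouring. Its pair is a diagonal. This proves (1).

\medskip
Suppose that $\Psi$ is nonempty, consistent and disjoint from $\Phi$. If $ij\in\Psi$, take $\alpha$ to be the colour at $j$. We find that $i'j\in\Psi$, where $i'$ is one of the two neighbours of $i$ in the cyclic order on $\mathbb{Z}_5\setminus\{j\}$.

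Suppose that $01\in\Psi$. Then $\Psi$ contains one of $02,04$, and one of $12,14$. By (1) it does not contain both $02,12$, or both $04,14$. If it contains $02$ and $14$, then it contains one of $12,24$, and hence $24$. But then it contains all pairs between $\{4,0\}$ and $\{1,2\}$, contrary to (1). So $04,12\in\Psi$. Repeating this, $\Psi$ contains all the sides, contrary to (1).

Thus $\Psi$ contains only diagonals. Now $02\in\Psi$ implies $03,24\in\Psi$, and so $\Psi$ contains all the diagonals, again contrary to (1). This proves \ref{five}.~\bbox

\begin{thm}\label{unav}
There exists $c$, and for each surface $\Sigma$ other than the sphere there exists $w$, with the following property. Every connected clean cubic drawing in $\Sigma$ with representativity more than $w$ has a reducible island with at most $c$ vertices, which either is one region of length at most four, or includes two adjacent regions.
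\end{thm}
\Proof The drawing is cellular, and its dual $T$ is a loopless triangulation in which all cycles of length at most five are contractible. We may assume that $T$ has minimum degree at least five. So it is enough to find a configuration as in \ref{linear}, or a disc of bounded size as in \ref{five}.

Suppose first that $T$ has an obstructing cycle. (Every cycle of length two is obstructing.) Choose one, $Q$ say, whose disc $\Delta$ is minimal. Then no chord of $Q$ is drawn in $\Delta$, and there are no parallel edges in $\Delta$ except possibly those of $Q$. Remove from $\Delta$ the triangle incident with one edge of $Q$. This leaves a disc $\Delta'$, bounded by a cycle of length $|Q|+1$ and containing no obstructing cycle.

If $|Q|\le4$, it follows that $\Delta$ has at most two interior vertices. Since they have degree at least five, there are two, and both are adjacent to four vertices of $Q$, which is impossible in a disc. So $|Q|=5$. By \ref{disc}, either $\Delta'$ contains a configuration, or it has at most $6K$ vertices, and then we apply \ref{five} to $\Delta$.

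So we may assume that $T$ has no obstructing cycle, and hence is simple. A {\em cut graph} is a connected drawing with minimum degree at least two whose complement in $\Sigma$ is an open disc. Draw $17K$ cut graphs of maximum degree at most three in general position, and replace each crossing by an edge common to the two cut graphs involved. This gives a fixed drawing of maximum degree three. By a theorem of Robertson and Seymour~\cite{GM7}, if $w$ is large then $T$ contains a subdivision of this drawing, up to a homeomorphism of $\Sigma$. Hence $T$ contains $17K$ cut graphs such that each edge is in at most two of them.

Let $T$ have $n$ vertices. For large $w$ it has at most $4n$ edges, and so one of the cut graphs has at most $8n/(17K)$ edges. Cut $\Sigma$ open along it. We obtain a triangulated disc $J$ with at least $n$ vertices, and with boundary of length at most $16n/(17K)$. A cycle of $J$ of length at most five maps to a closed walk of $T$ that never doubles back along an edge. This walk is therefore a cycle, and the inside of the first cycle maps onto the inside of the second. So $J$ is simple and has no obstructing cycle, and \ref{disc} applies. This proves \ref{unav}.~\bbox

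\section{Kempe chains on a surface}

Let $H$ be a drawing, not necessarily cubic, and let $Z\subseteq E(H)$. A {\em corner} is the angle between two consecutive half-edges at a vertex. A {\em $Z$-colouring} gives each corner a colour in $\Omega$ (zero is allowed) such that, for every edge $e\notin Z$,
\begin{itemize}
\item the two corners along each side of $e$ have the same colour; and
\item the two sides of $e$ have different colours.
\end{itemize}
The {\em value} of a half-edge is the sum of the colours of the two corners beside it. If $e\notin Z$, its halves have the same nonzero value. Let $\rho(H)$ be the least $|Z|$ such that $H$ has a $Z$-colouring. By the 4CT, $\rho=0$ for clean drawings in the sphere. If $H$ is cubic then $r(H)\le5\rho(H)$, since the values colour all edges that share no end with an edge in $Z$.

A {\em patch} is a closed disc meeting the drawing, whose boundary avoids the vertices and crosses edges transversally. The crossing points form its {\em ring}. We write $H/D$ for the drawing obtained by shrinking a patch $D$ to a vertex. This operation preserves being clean and being cellular. Inside a patch, an $\Omega$-flow with given values on the ring is the same thing as a colouring of the regions, up to adding a constant.

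\begin{thm}\label{shrink}
Let $H$ be clean. If $D$ is a patch with ring of size $s$, then $\rho(H)\le\rho(H/D)+s$. If $e$ is an edge and not a loop, then $\rho(H)\le\rho(H/e)+1$.
\end{thm}
\Proof Shrinking the outside of $D$ gives a clean drawing in the sphere. Use a four-colouring of its regions for the corners inside $D$, and add to $Z$ the edges that meet the ring. For the second statement, give each corner the colour of the corresponding corner of $H/e$, and add $e$ to $Z$. This proves \ref{shrink}.~\bbox

\begin{thm}\label{kempe}
For all $g,c$ there exists $t$ with the following property. Let $H$ be drawn in a surface of genus at most $g$, and have a $Z$-colouring. Let $W$ be a set of at least $t$ vertices, each of degree at most $c$ and incident with no edge in $Z$. For each $v\in W$, let $\Gamma_v$ be a reducible set of ring colourings of the half-edges at $v$. Then there is a $Z$-colouring in which, for some $v\in W$, the values at $v$ form a member of $\Gamma_v$.
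\end{thm}
\Proof We define the {\em level} of a ring colouring $\psi$ at $v$. The members of $\Gamma_v$ have level zero. We say $\psi$ has level at most $s+1$ if either it has level at most $s$, or there exists $\alpha$ such that in every $\alpha$-pairing for $\psi$ some switch gives level at most $s$. The colourings with no level form a consistent set disjoint from $\Gamma_v$, and so there are none. Hence every level is at most $3^c$.

Fix a $Z$-colouring and a nonzero $\alpha$. Link two corners if they lie along the same side of an edge not in $Z$, or lie on opposite sides of an edge not in $Z$ that has value $\alpha$. The classes of the equivalence relation generated by these links are {\em chains}. Adding $\alpha$ to all the colours in one chain gives another $Z$-colouring. By following the links, we can represent the chains by disjoint path-connected subsets of the surface that avoid the vertices. Say a vertex is {\em crossed} if it has four corners, in cyclic order, that belong to chains $A,B,A,B$ with $A\ne B$.

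\claim{1}{At most $2\cdot4^g$ vertices are crossed.}
For each crossed vertex $v$, with chains $A_v,B_v$, there are closed curves $a_v,b_v$ that cross at $v$ and otherwise lie in $A_v,B_v$ respectively. Their intersection number modulo two is one. There are at most $2^g$ homology classes modulo two. So if (1) fails, there are three crossed vertices $x,y,z$ with the same ordered pair of classes. For distinct $u,v$ among these, $a_u$ meets $b_v$, and so $A_u=B_v$. But then $A_x=B_y=A_z=B_x$, a contradiction. This proves (1).

\claim{2}{If $v\in W$ is not crossed, there is an $\alpha$-pairing at $v$ in which every switch can be made by adding $\alpha$ to a union of chains.}
We may assume that some half-edge at $v$ has value different from $\alpha$. These half-edges divide the corners at $v$ into arcs, whose colours lie alternately in the two cosets of $\{0,\alpha\}$. Each arc is within one chain. The chains induce a non-crossing partition of the arcs, with each class in one coset. Some class of a non-crossing partition is an interval, and so here some class is a single arc. Pair the two half-edges bounding this arc; adding $\alpha$ to its class switches just that pair. Now remove the arc, merge its two neighbours and their classes, and repeat. At each stage the pair chosen is switched by adding $\alpha$ to a union of chains, and the pairs do not cross. This proves (2).

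\medskip
Suppose that in some $Z$-colouring, $m$ members of $W$ have level at most $s$, and none has level zero. One value of $\alpha$ serves in the definition of level for at least $m/3$ of them. Add $\alpha$ to each chain independently with probability $1/2$. By (2), each of these vertices that is not crossed acquires level at most $s-1$ with probability at least $2^{-c}$. So by (1), in some $Z$-colouring at least $2^{-c}(m/3-2\cdot4^g)$ members of $W$ have level at most $s-1$. If $t$ is large, we reach level zero within $3^c$ repetitions. This proves \ref{kempe}.~\bbox

\section{Bounded genus}

A patch is {\em small} if its ring has size at most four, and it contains a cycle or a vertex of degree different from three.

\begin{thm}\label{regions}
For all $g,p$ there exists $\rho_0(g,p)$ with the following property. Let $H$ be a clean cellular drawing in a surface $\Sigma$ of genus at most $g$. Suppose that at most $p$ vertices are marked, and that every small patch contains a marked vertex. Then $\rho(H)\le\rho_0(g,p)$.
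\end{thm}
\Proof We use induction on $g$, and for fixed $g$ on $p$. We may assume that $\Sigma$ is not the sphere.

\claim{1}{We may assume that there is no small patch.}
Otherwise, among the patches with ring of size at most four that contain a marked vertex, choose $D$ containing as many vertices as possible. If it contains every vertex, then $\rho(H)\le6$ by \ref{shrink}. If not, shrink $D$, and contract an edge from the new vertex to another vertex. By the choice of $D$, the resulting vertex lies in no patch with ring of size at most four, and so it need not be marked. The claim follows from \ref{shrink} and induction on $p$. This proves (1).

\medskip
By a {\em system} we mean a set $\cR$ of disjoint patches, called {\em lakes}, such that
\begin{itemize}
\item every vertex of degree different from three lies in a lake;
\item every lake contains such a vertex or a cycle; and
\item the part of the drawing inside each lake is connected.
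\end{itemize}
By (1), every lake has ring of size at least five. Let $H_{\cR}$ be obtained by erasing the interior of each lake and drawing its boundary as a cycle. This drawing is connected, clean and cubic. The lakes are regions of it, of length at least five, and no two are adjacent. Let $\cR_0$ be a system of tiny discs, one around each vertex of degree different from three. Let $c,w$ be as in \ref{unav}, with $w\ge c$.

Suppose that $\cR_{i-1}$ has been defined, and that $H_{\cR_{i-1}}$ has representativity more than $w$. Let $I_i$ be an island of $H_{\cR_{i-1}}$ as in \ref{unav}; it includes a region that is not a lake. A {\em shore lake} is a lake that meets $I_i$ but is not included in it. A shore lake meets $I_i$ in disjoint paths of the boundary of $I_i$, each with at least one edge. We call these {\em shore paths}.

Let $U$ be the union of $I_i$ and the shore lakes. Its fundamental group is generated by curves that follow the boundary of $I_i$ and cross one shore lake. Such a curve can be pushed outwards so as to meet the drawing only in legs of $I_i$, and so it is contractible. Since $\Sigma$ is not the sphere, it follows that some boundary cycle of $U$ bounds a disc including $U$. Enlarge this disc slightly to a patch $R_i$. Let $\cR_i$ consist of $R_i$ and the members of $\cR_{i-1}$ outside it.

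Then $\cR_i$ is a system, and more edges of $H$ lie wholly within lakes than before. So the process stops, at some $\cR_n$ such that $H_{\cR_n}$ has representativity at most $w$. If $\cS$ is a set of patches, any two of which are nested or disjoint, we write $H/\cS$ for the result of shrinking its maximal members.

\claim{2}{$\rho(H/\cR_n)$ is bounded by a function of $g$.}
The drawing $H^*=H/\cR_n$ is clean and cellular, and has representativity at most $w$. It has no small patch, since one would give a small patch of $H$. Take a non-contractible simple closed curve that meets $H^*$ only in vertices, at most $w$ of them. Add it to the drawing as a cycle of new edges, cut the surface along it, and cap the holes with discs. We obtain one or two clean cellular drawings, in surfaces of smaller genus. Mark the at most $2w$ vertices incident with the caps.

Suppose that a small patch contains no marked vertex. The new edges divide it into discs. One of these contains a cycle or a vertex of degree different from three, and it yields a small patch of $H^*$, which is impossible. So the inductive hypothesis applies to the new drawings.

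Their colourings give a colouring of the corners of $H^*$, in which each corner that was split by the curve takes the colour of either half. We add to $Z$ the at most $4w$ edges beside the split corners. Hence $\rho(H^*)\le2\rho_0(g-1,2w)+4w$. This proves (2).

\medskip
Choose $Z$ of minimum size such that $H/\cR_n$ has a $Z$-colouring, and regard it as a set of edges of $H$. None of these edges lies wholly within any $R_i$. We say $\cS$ is {\em solvable} if $H/\cS$ has a $Z$-colouring.

For $1\le i\le n$, enlarge $I_i$ slightly and then trim away a thin neighbourhood of the shore lakes. This gives a patch $D_i\subseteq R_i$ of $H$, which includes or is disjoint from each member of $\cR_{i-1}$. Its ring has at most $c$ points. There is one point for each leg of $I_i$ that is not incident with a shore path. For each shore path there is a {\em block} of at least two consecutive points, one for each vertex of the path. When $D_i$ and the shore lake are shrunk, the block becomes a set of consecutive parallel edges between them.

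Let $\Gamma_i$ be the set of ring colourings $\psi$ of $D_i$ with the following property. The part of $H/\cR_{i-1}$ inside $D_i$ has a nowhere-zero $\Omega$-flow whose ring values agree with $\psi$ outside the blocks, and have the same sum as $\psi$ on each block.

\claim{3}{$\Gamma_i$ is reducible.}
Let $\Psi$ be a nonempty consistent set on the ring of $D_i$. With each block we associate the two legs of $I_i$ at the ends of its shore path. Let $\Psi^*$ be the set of colourings $\psi^*$ of the legs such that, for some $\psi\in\Psi$, the two legs of each block have the same sum as the block, and $\psi^*$ agrees with $\psi$ on the other legs. Every element of $\Omega$ is a sum of two nonzero elements, so $\Psi^*$ is nonempty.

To see that $\Psi^*$ is consistent, take such $\psi^*,\psi$ and some $\alpha$. Draw the $\alpha$-pairing for $\psi$ given by the consistency of $\Psi$ as disjoint arcs outside a circle. Among the points of a block and its two legs, an even number have colour different from $\alpha$. Pair these by disjoint arcs just inside the circle. The arcs combine into disjoint curves, which give an $\alpha$-pairing for $\psi^*$. Adding $\alpha$ along any set of these curves switches $\psi$ within $\Psi$, and preserves the condition on sums. So $\Psi^*$ is consistent.

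Since $I_i$ is reducible, some $\psi^*\in\Psi^*$ extends to a colouring of $I_i$. Restricted to the edges of $H$, this colouring is a flow showing that the corresponding $\psi$ is in $\Gamma_i$. This proves (3).

\claim{4}{Let $\cA\subseteq\{D_{i+1},\ldots,D_n\}$. If $\cR_i\cup\cA$ is solvable, then so is $\cR_{i-1}\cup\{D_i\}\cup\cA$.}
Each member of $\cA$ includes $R_i$ or is disjoint from it. We may assume that all are disjoint from it, since otherwise the two drawings are the same. Consider the part of $H/(\cR_{i-1}\cup\{D_i\})$ inside $R_i$. Let $d$ be the vertex made from $D_i$, and let $h_1,\ldots,h_q$ be those made from the shore lakes. Every edge leaving $R_i$ is attached to one of these vertices, and each $h_j$ is joined to $d$ by at least two edges.

Identifying $d,h_1,\ldots,h_q$, and ignoring the edges leaving $R_i$, gives a bridgeless planar graph. Take a nowhere-zero $\Omega$-flow on it, and give the edges leaving $R_i$ their values from the $Z$-colouring. For each $j$, choose new nonzero values on two edges between $d$ and $h_j$ so that the sum at $h_j$ is zero. Then the sum at $d$ is zero too. This flow gives a colouring of the regions inside $R_i$ that agrees with the corners of the vertex made from $R_i$. This proves (4).

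\medskip
Start with $\cA=\emptyset$, and for $i=n,n-1,\ldots,1$ in turn, add $D_i$ to $\cA$ if $\cR_{i-1}\cup\cA$ is not solvable. By (4), $\cR_{i-1}\cup\cA$ is solvable after step $i$. If $D_i$ is added, then $R_i$ is not included in an earlier member of $\cA$, and so the members of $\cA$ are disjoint. From now on $\cA$ denotes the final set. Since $H/\cR_0=H$, the drawing $H/\cA$ has a $Z$-colouring.

\claim{5}{There is no $Z$-colouring of $H/\cA$ in which, for some $D_i\in\cA$, the values at the vertex made from $D_i$ form a member of $\Gamma_i$.}
Suppose there is, and let $\cA'=\{D_j\in\cA:j>i\}$. Each $D_j$ with $j<i$ lies in a member of $\cR_{i-1}$. The drawing inside each member of $\cR_{i-1}$ is connected and contains no whole edge of $Z$. So between two consecutive points of its ring, all the corners along the boundary of the region have the same colour. Consequently we may shrink these lakes, and obtain a $Z$-colouring of $H/(\cR_{i-1}\cup\{D_i\}\cup\cA')$ with the same values at $D_i$.

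Now use the flow in the definition of $\Gamma_i$ to colour the inside of $D_i$. The sum on each block is unchanged. So outside $D_i$ we need only recolour the regions between consecutive edges of a block. This shows that $\cR_{i-1}\cup\cA'$ is solvable, although $D_i$ was added to $\cA$. This proves (5).

\medskip
An edge in $Z$ can meet $D_i$ only if it has an end in $D_i$, so at most $2|Z|$ members of $\cA$ meet $Z$. By (3), (5) and \ref{kempe}, there are fewer than $t=t(g,c)$ others. By \ref{shrink}, $\rho(H)\le|Z|+c(2|Z|+t)$, and this is bounded by (2). This proves \ref{regions}.~\bbox

\begin{thm}\label{genus}
For every $g$, the bridgeless cubic graphs of genus at most $g$ have bounded resistance.
\end{thm}
\Proof We use induction on $g$; the case $g=0$ is the 4CT. Let $\beta$ be a bound for genus less than $g$. At most $g$ components are non-planar, so it suffices to show that
$$r(G)\le\max\{g\beta+60g+4,\ 5\rho_0(g,0)\}$$
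when $G$ is connected. Let $G$ be a counterexample with as few vertices as possible. By \ref{subst} it is reduced, and since its beads are non-planar, its series number is at most $g$.

\claim{1}{Deleting at most four edges always leaves a component of genus $g$.}
For otherwise \ref{clean} gives $r(G)\le4+60g+g\beta$. This proves (1).

\claim{2}{If $|X|,|V(G)\setminus X|\ge2$ then $|\delta(X)|\ge4$.}
Suppose not, and choose $X$ with $|\delta(X)|$ minimum; then both sides are connected. By (1) and the additivity of genus, we may assume that $G[X]$ is planar. Then $G_X$ can be made planar by deleting a vertex, so it has no Petersen minor, and is colourable by \ref{tutte}. Now \ref{subst} contradicts the minimality of $G$. This proves (2).

\medskip
Take a cellular drawing of $G$ in a surface of genus $g$. It is clean by (1).

\claim{3}{There is no small patch.}
Suppose that $X$ is the set of vertices in a small patch. By (1) and (2), $|\delta(X)|=4$, and each edge of $\delta(X)$ meets the ring once. Also by (2), $G\setminus X$ is connected, $G[X]$ is two-edge-connected, and $|X|\ge4$. Call the inner halves of the edges in $\delta(X)$ {\em terminals}.

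For any two of the four types, we can attach to the terminals either two edges or two adjacent vertices, so that only these two types are possible. The resulting cubic graph on $G[X]$ is bridgeless and has a drawing with at most one crossing. So it is colourable, by a theorem of Jaeger~\cite{Jaeger} (or by \ref{tutte}). Hence at least three of the four types extend into $X$.

Let $G'$ be obtained by replacing $X$ by two adjacent vertices, drawn within the patch. It is connected, bridgeless and smaller than $G$. Colour its half-edges with $r(G')$ faults, and then discard the two new vertices. If the terminals have nonzero sum $\alpha$, then the edge between the new vertices was a fault. In that case add $\alpha$ to some terminal whose colour is not $\alpha$. Now the terminals have sum zero, and there are still at most $r(G')$ faults.

Some colour is used on no terminal. In the other two colours, the path from each terminal ends at another terminal or at a fault. Exchange the two colours on one path of the first kind, or on two paths of the second kind. This creates no fault. It changes exactly two terminals, and so changes the type. One of the two types extends into $X$, and so $r(G)\le r(G')$, a contradiction. This proves (3).

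\medskip
By (3) and \ref{regions}, $r(G)\le5\rho(G)\le5\rho_0(g,0)$, a contradiction. This proves \ref{genus}.~\bbox

\section{Completing the proof}

The {\em shallow vortex grid} of order $m$ is the Cartesian product of a cycle of length $4m$ and an $m$-vertex path, together with the edges $z_{4i-3}z_{4i-1}$ and $z_{4i-2}z_{4i}$ for $1\le i\le m$, where $z_1,\ldots,z_{4m}$ are the vertices of one end cycle in order. In a tree-decomposition, the {\em adhesion sets} are the intersections of adjacent bags. The {\em torso} of a bag is the subgraph it induces, with each of its adhesion sets made into a clique. Thilikos and Wiederrecht~\cite{TW} proved:

\begin{thm}\label{vortex}
For every minor $F$ of a shallow vortex grid there exists $a$ with the following property. Every graph with no $F$ minor has a tree-decomposition in which all adhesion sets have size at most $a$, and every torso has genus at most $a$ after the deletion of at most $a$ vertices.
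\end{thm}

This applies to $F=kP$, as follows (see also~\cite{PPTW}). The graph $P$ consists of a cycle $u_0\cdots u_8$, a vertex adjacent to $u_0,u_3,u_6$, and the chords $u_1u_5,u_4u_8,u_7u_2$. Draw the extra vertex inside the cycle and the chords outside, and subdivide each chord twice between its two crossings. The six crossing edges then form three pairs $z_{4i-3}z_{4i-1},z_{4i-2}z_{4i}$, with their ends in order on the boundary of a disc containing the rest of the graph. Placing $k$ copies side by side, we see that $kP$ is a minor of a large shallow vortex grid.

\begin{thm}\label{induction}
For all $k,\sigma\ge1$ and $b\ge0$ there exists $f(k,\sigma,b)$ with the following property. Let $G$ be a reduced cubic graph with series number at most $\sigma$, and let $X\subseteq V(G)$ with $|\delta(X)|\le b$. If $\nu(G[X])<k$ then $r(G[X])\le f(k,\sigma,b)$.
\end{thm}
\Proof Let $H=G[X]$. In this proof, ``bounded'' means bounded by a function of $k,\sigma,b$. We use induction on $k$. If $k=1$ the result follows from \ref{clean} and \ref{tutte}. Let $k\ge2$, and let $a$ be as in \ref{vortex} for $kP$.

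Let $S\subseteq X$ with $|S|\le4a+4$. Then $H\setminus S$ has a bounded number of components, each with a bounded number of edges of $G$ leaving it. If they all have $\nu<k-1$, we are done by induction. So we may assume that for every such $S$, some component of $H\setminus S$ has $\nu=k-1$. We call it the {\em big} component. All the others have $\nu=0$.

A {\em frame} is a pair $(A,J)$, where $A\subseteq X$ and $J$ is a simple graph with $V(J)\subseteq X\setminus A$, such that
\begin{itemize}
\item vertices of $J$ that are adjacent in $H$ are adjacent in $J$;
\item every component of $H\setminus(A\cup V(J))$ has $\nu=0$, and its neighbours in $V(J)$ form a clique of $J$; and
\item $|A|+3g(J)\le4a$, where $g(J)$ is the genus of $J$.
\end{itemize}
To see that a frame exists, take a tree-decomposition of $H$ as in \ref{vortex}. Direct each edge of the tree towards the big component left by deleting its adhesion set. The torso at a sink gives a frame.

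Choose a frame with $g(J)$ minimum, and subject to that with $|V(J)|$ minimum. Draw $J$ in a surface of genus $g(J)$. Since $H\setminus(A\cup V(J))$ has no big component, $|V(J)|\ge5$.

\claim{1}{Every triangle of $J$ bounds a region, and $J$ has no clique of size four.}
Suppose that $J$ is the union of two proper induced subgraphs $J_1,J_2$ that meet in a clique $Q$ of size at most three, possibly empty. No component of $H\setminus(A\cup Q)$ meets both $J_1\setminus Q$ and $J_2\setminus Q$, so we may assume that the big one is disjoint from $J_2\setminus Q$. Every component of $H\setminus(A\cup V(J_1))$ is either a component of $H\setminus(A\cup V(J))$, or a component of $H\setminus(A\cup Q)$ that meets $J_2\setminus Q$. Hence $(A,J_1)$ is a frame, a contradiction.

It follows that $J$ is connected, and that every triangle separating the surface bounds a region. If a triangle does not separate the surface, moving its vertices from $J$ to $A$ gives a frame of smaller genus, which is impossible. Finally, if all four triangles of a $K_4$ bound regions, then $J=K_4$, contrary to $|V(J)|\ge5$. This proves (1).

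\medskip
A component of $H\setminus(A\cup V(J))$ is {\em ordinary} if all its neighbours in $G$ belong to $V(J)$. At most $3|A|+b$ components are not ordinary. By (1), the set of neighbours of an ordinary component is a clique $\tau$ of $J$ with $|\tau|\le3$. For each such $\tau$, let $U_\tau$ be the set of vertices of the ordinary components whose set of neighbours is $\tau$. Let $X_\tau$ consist of $U_\tau$ and the members of $\tau$ with at least two edges to $U_\tau$.

Since $G$ is cubic, the sets $X_\tau$ are disjoint, each induces a connected subgraph, and $|\delta(X_\tau)|\le|\tau|$. Since $G$ is connected and bridgeless, $|\delta(X_\tau)|\in\{2,3\}$. We say $\tau$ is {\em good} if the closure $G_{X_\tau}$ is colourable, and {\em bad} otherwise.

\claim{2}{The number of bad cliques is bounded.}
In $G$, contract $X_\tau$ to a vertex for each bad $\tau$, and let $M$ be the set of these vertices. If $|M|$ is large, then \ref{theta}, with $D=\delta(X)$, gives $k$ disjoint subgraphs avoiding $\delta(X)$, each closing a member of $M$. Undoing the contractions, we obtain $k$ disjoint subgraphs of $H$, each containing $G_{X_\tau}$ as a minor for some bad $\tau$. By \ref{tutte} each has a Petersen minor, contrary to $\nu(H)<k$. This proves (2).

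\medskip
Let $Y$ be the union of $A$, the vertex sets of the components that are not ordinary, and the sets $X_\tau$ with $\tau$ bad. By (1) and (2), $|\delta(Y)|$ is bounded. Also $Y$ contains a bounded number of vertices of $A\cup V(J)$, and deleting them from $G[Y]$ leaves a graph with $\nu=0$. By the case $k=1$, it follows that $r(G[Y])$ is bounded.

It remains to bound $r(G[X\setminus Y])$. Since $G$ is reduced, $|\delta(X_\tau)|=|\tau|=3$ for every good $\tau$. Let $G'$ be obtained from $G$ by contracting $X_\tau$ to a vertex for each good $\tau$, and let $X'$ be the image of $X\setminus Y$. Then $G'$ is connected, bridgeless and cubic, with series number at most $\sigma$, and a bounded number of its edges leave $X'$. Substituting colourings of the closures, as in \ref{subst}, gives $r(G[X\setminus Y])\le r(G'[X'])$.

For each good $\tau$, add to $J$ a vertex adjacent to the members of $\tau$, drawn in the region that $\tau$ bounds by (1). Apart from parallel edges, $G'[X']$ is a minor of this graph, and so it has genus at most $2a$. By \ref{clean} and \ref{genus}, its resistance is bounded. Since
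$$r(H)\le r(G[Y])+r(G[X\setminus Y])+|\delta(Y)|,$$
this proves \ref{induction}.~\bbox

\noindent{\bf Proof of \ref{main}.}\ \ A three-connected cubic graph is reduced and has series number one. So we may take $f(k)=f(k,1,0)$, by \ref{induction} with $X=V(G)$. This proves \ref{main}.~\bbox

\noindent{\bf Proof of \ref{necklace}.}\ \ Let $G$ be bridgeless and cubic, with $\nu(G)<k$ and with no $N_k$ minor. By \ref{tutte}, fewer than $k$ of its components are not colourable, so we may assume that $G$ is connected. By applying \ref{subst} repeatedly to cuts of size two, we may assume that $G$ is reduced.

Suppose that some series class has at least $2k$ edges. By \ref{tutte}, the closure of each of its beads has a Petersen subgraph. Fewer than $k$ of these subgraphs lie within their beads, so at least $k$ of them use the edge added in forming the closure. Take $k$ of the latter, and link them using the series class and paths through the other beads. This gives a subdivision of $N_k$, a contradiction. Thus the series number is at most $2k$, and $r(G)\le f(k,2k,0)$ by \ref{induction}. This proves \ref{necklace}.~\bbox

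\noindent{\bf Proof of \ref{classes}.}\ \ Both $kP$ and $N_k$ are bridgeless cubic graphs of resistance at least $k$, which gives ``only if''. The converse is \ref{necklace}. This proves \ref{classes}.~\bbox

The function $f$ that our proof gives is very large, and we do not know whether the order $k\log k$ in \ref{lower} is the truth. The method also always allows a bounded number of faults. So it does not decide whether cubic graphs of large representativity in a fixed surface are colourable, and it does not settle Tutte's 4-flow conjecture for graphs that are not cubic.

\end{document}
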